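\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Concentration near a singular point of the Navier--Stokes equations without a Type I bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $(x_0,t_0)$ be any singular point of a suitable weak solution of the Navier--Stokes equations, with or without a subcritical force. We prove that at almost every time $t$ near $t_0$ (at every such time, if $u$ is smooth before $t_0$) there is a point $x(t)$ with
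\[
|x(t)-x_0|=o\big((t_0-t)^{\frac14}\big),\qquad
(t_0-t)^{\frac12-\frac3{2p}}\|u(t)\|_{L^{p,\infty}(B_{\sqrt{t_0-t}}(x(t)))}\geq\delta^*
\]
for all $3\le p\le\infty$, where $\delta^*>0$ is an absolute constant. The scaled energy concentrates on the same ball. The proof also covers Scheffer's Navier--Stokes inequality, and we show that in this class the rate $o((t_0-t)^{1/4})$ is exactly optimal. The main tool is an $\eps$-regularity criterion for the part of the local energy that exceeds a small threshold. Viscous vortex rings show that the growth allowed in this criterion is optimal for the unforced equations themselves.

\section{Introduction}
We study how the velocity concentrates near a singular point of the three dimensional Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=f,\qquad \dv u=0 .
\end{equation}
As in the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}, the force is divergence free and belongs to $L^m$ in space-time for some $m>\frac52$. Nothing essential is lost by taking $f=0$. We keep the force so that the results apply, after its gradient part is moved into the pressure, to the blow-up solutions with smooth forcing in \cite{OpenAI,LeiRen}. The earlier results recalled below concern $f=0$.

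Leray \cite{Leray} found that if a solution on $\R^3$ first blows up at time $t_0$, then
\begin{equation}\label{leray}
\|u(t)\|_{L^p(\R^3)}\geq c_p\,\tau^{-\frac12+\frac3{2p}},\qquad \tau=t_0-t,\quad 3<p\le\infty .
\end{equation}
Li, Ozawa and Wang \cite{LOW} showed that such a bound holds on balls of radius comparable to $\sqrt\tau$ along a sequence of times, and Maekawa, Miura and Prange \cite{MMP} obtained it at all times. A stronger statement is
\begin{equation}\label{weak}
\frac1{\sqrt\tau}\int_{B_{C\sqrt\tau}(x(t))}|u(t)|^2dx\geq c\qquad\text{for some }x(t)\in\R^3;
\end{equation}
see Kang, Miura and Tsai \cite[Theorem 1.6(i)]{KMT}, who attribute it to Bradshaw and Tsai. These results are global. They do not relate $x(t)$ to a given singular point.

Concentration at a given singular point $(x_0,t_0)$ was obtained by Barker and Prange \cite{BP}, building on the localized smoothing of Jia and \v Sver\'ak \cite{JS}. Under the Type I bound
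\begin{equation}\label{typeI}
\sup_{\bar x\in\R^3}\ \sup_{0<r<r_0}\ \sup_{t_0-r^2<t<t_0}\ \frac1r\int_{B_r(\bar x)}|u(t)|^2dx\le M^2,
\end{equation}
they bounded the $L^3$ and $L^{3,\infty}$ norms of $u(t)$ on $B_{C(M)\sqrt\tau}(x_0)$ from below. Under the same bound, \eqref{weak} holds with $x(t)=x_0$ and $C=C(M)$ by \cite[Theorem 1.6(ii)]{KMT}. The survey \cite{BPsurvey} calls the two kinds of results weak and strong concentration, and explains the role of \eqref{typeI} in the second kind.

Without a Type I bound, Tan \cite{Tan} proved for suitable weak solutions and each fixed $r>0$ that
\begin{align}
&\limsup_{t\to t_0^-}\|u(t)-u(t)_{x_0,r}\|_{L^{3,\infty}(B_r(x_0))}>c,\label{tan1}\\
&\limsup_{t\to t_0^-}\tau^{\frac12-\frac1\nu}r^{\frac2\nu-\frac3p}\|u(t)\|_{L^{p,\infty}(B_r(x_0))}>c,\qquad 3<p\le\infty,\quad 2\le\nu\le\tfrac{2p}3.\label{tan2}
\end{align}
Here $u(t)_{x_0,r}$ is the mean over $B_r(x_0)$ and $c$ is absolute. For the critical norm on a fixed ball, a lower bound at almost all times near $t_0$ follows from \cite[Theorem 1.1]{KMT}.

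The purpose of this paper is to obtain concentration on balls of radius $\sqrt\tau$, at all times, near a given singular point, and with no Type I bound. We also determine how far from the singular point the local energy inequality allows these balls to be.

\subsection{Main results}
By a \emph{solution} we mean either a suitable weak solution of \eqref{NS} or a weak solution of the Navier--Stokes inequality; see Definition \ref{def}. A time $t$ is \emph{good} if $\frac1h\int_t^{t+h}\|u(s)-u(t)\|_{L^2}^2ds\to0$ as $h\to0^+$. Almost every time is good, and so is every time at which $u$ is right continuous in $L^2$. We write $z_0=(x_0,t_0)$ and
\[
E_\tau[g](y)=\frac1{\sqrt\tau}\int_{B_{\sqrt\tau}(y)}|g|^2dx,
\]
where $g$ is extended by zero outside its domain. The first result is an $\eps$-regularity criterion on cylinders of arbitrary width.

\begin{theorem}\label{T1}
There are absolute constants $\eps,C>0$ and a constant $\kappa=\kappa(m)>0$ with the following property. Let $0<\sqrt\tau\le\rho$, let $(u,P)$ be a solution on $\mathcal Q=B_\rho(x_0)\times(t_0-\tau,t_0)$, and let $t_0-\tau$ be a good time. Assume that
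\begin{equation}\label{H1}
\frac{\sqrt\tau}{\rho^3}\iint_{\mathcal Q}\big(|u|^3+|P|^{\frac32}\big)\le\eps,\qquad
\tau^{\frac14}\|f\|_{L^2(\mathcal Q)}+\tau^{\frac32-\frac5{2m}}\|f\|_{L^m(\mathcal Q)}\le\kappa,
\end{equation}
and
\begin{equation}\label{H2}
\frac1{\sqrt\tau\,r^2}\int_{B_r(x_0)}\big(E_\tau[u(t_0-\tau)](y)-\eps\big)_+dy\le\eps\qquad\text{for }\sqrt\tau\le r\le\rho .
\end{equation}
Then $|u|\le C/\sqrt\tau$ almost everywhere in $Q_{\sqrt\tau/2}(z_0)$.
\end{theorem}

As $\tau\to0$, every solution satisfies \eqref{H1} for some $\rho=o(\tau^{1/4})$. This leads to the main theorem.

\begin{theorem}\label{T2}
There is an absolute constant $\delta>0$ with the following property. Let $(u,P)$ be a solution on $Q_1(z_0)$ and let $z_0$ be singular. Then there is a function $\rho(t)=o((t_0-t)^{1/4})$ such that, for every good time $t$ close enough to $t_0$ and with $\tau=t_0-t$, there are a radius $r(t)\le\rho(t)$ and a ball $B_{\sqrt\tau}(x(t))\subset B_{r(t)}(x_0)$ for which
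\begin{equation}\label{C1}
\frac1{\sqrt\tau}\int_{B_{\sqrt\tau}(x(t))}|u(t)|^2dx\geq\delta
\end{equation}
and
\begin{equation}\label{C2}
\int_{B_{r(t)}(x_0)\cap\{|u(t)|>\delta/\sqrt\tau\}}|u(t)|^2dx\geq\delta\,\frac{r(t)^2}{\sqrt\tau}.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
In Theorem \ref{T2} one can choose $\rho(t)$ so that the following also hold, with absolute constants $\delta^*,C>0$.
\begin{enumerate}
\item[(a)] Let $3\le p\le\infty$, and let $c=0$ or $c=u(t)_{x_0,r}$ with $\rho(t)\le r\le1$. Then
\[
\tau^{\frac12-\frac3{2p}}\|u(t)-c\|_{L^{p,\infty}(B_{\sqrt\tau}(x(t)))}\geq\delta^* .
\]
\item[(b)] The radius $r(t)$ satisfies
\[
r(t)\le C\sqrt\tau\,\min\Big\{\|u(t)\|^{3/2}_{L^{3,\infty}(B_{\rho(t)}(x_0))},\ \sup_{\sqrt\tau\le r\le\rho(t)}\frac1r\int_{B_r(x_0)}|u(t)|^2dx\Big\}.
\]
\item[(c)] Let $2\le p\le\infty$, and let $c_r=0$ for all $r$ or $c_r=u(t)_{x_0,r}$ for all $r$. Then
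\[
\tau^{\frac12-\frac1p}\sup_{r\le1}\Big(\frac1r\int_{B_r(x_0)}|u(t)-c_r|^pdx\Big)^{\frac1p}\geq\delta^* .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) is a local form of \eqref{leray}. It replaces $\limsup$ by $\liminf$ over good times in \eqref{tan1} and \eqref{tan2}, and it replaces the fixed ball by a ball of radius $\sqrt\tau$. Part (b) recovers the $L^3$, $L^{3,\infty}$ and energy concentration at $x_0$ of \cite{BP,KMT}, but uses \eqref{typeI} only at the point $x_0$ and at the single time $t$. Part (c) is a pointwise in time form of \cite[Theorem 1.1]{Tan}, which bounds from below the $L^{q,\infty}$ norm in time of the same supremum, where $\frac1q=\frac12-\frac1p$.
\end{remark}

One would like to have $|x(t)-x_0|\le C\sqrt\tau$ with no hypothesis at all. In the class covered by Theorem \ref{T2} this is false, and $o(\tau^{1/4})$ cannot be replaced by any fixed better rate.

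\begin{theorem}\label{T3}
Let $\varpi$ be a positive function with $\varpi(\tau)\to0$ as $\tau\to0$. There is a finite energy weak solution of the Navier--Stokes inequality on $\R^3\times(0,1)$ which is smooth for $t<1$ and singular at $(0,1)$, and for which $D(\tau)=\operatorname{dist}(0,\supp u(1-\tau))$ satisfies
\[
D(\tau)\geq\frac{\tau^{1/4}}{|\log\tau|^2}\quad\text{for all small }\tau,\qquad
\limsup_{\tau\to0}\frac{D(\tau)}{\varpi(\tau)\,\tau^{1/4}}=\infty .
\]
\end{theorem}

The exponent $\frac14$ corresponds to the factor $r^2$ in \eqref{H2}. This factor is optimal even for smooth solutions of the unforced equations.

\begin{theorem}\label{T4}
There are $c,C>0$ such that for every large $A$ one can find a smooth finite energy solution of \eqref{NS} on $\R^3\times[0,\infty)$ with $f=0$, a point $x_0$ and a time $\tau\in[c,1]$ with
\[
\|u(0)\|_{L^2(\R^3)}\le CA,\qquad |u(\cdot,0)|\le C/A\ \text{ on }B_{cA}(x_0),\qquad |u(x_0,\tau)|\geq cA .
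\]
\end{theorem}

\begin{remark}
For these solutions, with $t_0=\tau$, condition \eqref{H1} holds when $\rho$ is large. The left side of \eqref{H2} vanishes for $r\le cA/2$, and it is bounded uniformly in $r$ and $A$. Hence the bound in Theorem \ref{T1} fails if $r^2$ is replaced by $r^2g(r/\sqrt\tau)$, for any positive $g$ tending to infinity.
\end{remark}

\begin{remark}
We do not decide whether a true solution of \eqref{NS} always concentrates on $B_{C\sqrt\tau}(x_0)$. Theorem \ref{T3} shows that this cannot be deduced from the local energy inequality and the pressure equation alone.
\end{remark}

The proof of Theorem \ref{T1} joins two known a priori estimates. One is Lemari\'e-Rieusset's bound for the uniformly local energy \cite{LR}. The other is the bound for $r^{-2}\int_{B_r}|u|^2$ of Bradshaw, Kukavica and Tsai \cite{BKT}; see also \cite{FL}. The scale $\tau^{1/4}$ is implicit in the second estimate, and in the bound on the total speed used by Tao \cite{Tao}. Neither estimate applies under \eqref{H2}, which allows a small background that does not decay together with large distant concentrations. The new step is an estimate for the excess of the mollified energy density over a threshold. A different truncation of De Giorgi type was used for \eqref{NS} by Vasseur \cite{Vasseur}.

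For Theorem \ref{T3} we borrow several devices from Scheffer \cite{Scheffer}, as presented by O\.za\'nski \cite{Oz}: the axisymmetric ansatz with a free swirl, fast oscillation in time, the pressure interaction of fields with disjoint supports, and the good sign of the viscous term near the edge of the support. The new point is that these interactions can produce a prescribed energy flux exactly. This lets the support travel and shrink while it keeps a fixed part of its energy.

We finish the introduction with definitions and notation. Let $B_r=B_r(0)$ and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0)$.

\begin{definition}\label{def}
On a space-time cylinder, let $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^{3/2}$ satisfy, in the sense of distributions, $\dv u=0$, $-\Delta P=\partial_i\partial_j(u_iu_j)$ and
\begin{equation}\label{LEI}
\partial_t|u|^2+2|\nabla u|^2\le\Delta|u|^2-\dv\big((|u|^2+2P)u\big)+2f\cdot u .
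\end{equation}
If \eqref{NS} also holds, $(u,P)$ is a \emph{suitable weak solution}. If $f=0$, whether or not \eqref{NS} holds, $(u,P)$ is a \emph{weak solution of the Navier--Stokes inequality}. The point $z_0$ is \emph{singular} if $u$ is not essentially bounded in any $Q_r(z_0)$.
\end{definition}

Both classes are preserved when a function in $L^{3/2}_t$ is added to $P$, and under the scaling
\[
(u,P,f)(x,t)\mapsto(\lambda u,\lambda^2P,\lambda^3f)(\lambda x,\lambda^2t).
\]
We put $\|g\|_{L^{p,\infty}}=\sup_{s>0}s|\{|g|>s\}|^{1/p}$ and $L^{\infty,\infty}=L^\infty$. With $N(x)=(4\pi|x|)^{-1}$, we write $\cR T=\partial_i\partial_jN*T_{ij}$; this operator is bounded on $L^{3/2}(\R^3)$. The letters $c$ and $C$ denote positive absolute constants. Integrals without a domain are taken over $\R^3$.

\section{The proofs of the main results}
We begin with five lemmas. Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and
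\[
\phi(x)=c_0\langle x\rangle^{-8},\qquad k(x)=\langle x\rangle^{-4},
\]
where $c_0$ is chosen so that $\int\phi=1$. These kernels satisfy
\begin{equation}\label{ker}
|\nabla\phi|+|\nabla^2\phi|+\phi*\phi\le C\phi,\qquad k*k\le Ck,\qquad \phi(x)\le C\langle x-y\rangle^8\phi(y).
\end{equation}
Call $w\geq0$ \emph{slowly varying} if $w(x)\le Cw(y)$ whenever $|x-y|\le2$. Translates of $k$ and functions $\phi*g$ with $g\geq0$ are slowly varying, and so are their products and fixed powers. For $U\in H^1(\R^3)$ put
\[
e=\phi*|U|^2,\qquad d=\phi*|\nabla U|^2 .
\]
The H\"older and Sobolev inequalities on a unit ball give
\begin{equation}\label{ball}
\int_{B_1(y)}|U|\le Ce(y)^{\frac12},\qquad \int_{B_1(y)}|U|^3\le Ce(y)^{\frac34}(e+d)(y)^{\frac34}\le Ce(y)^{\frac12}(e+d)(y).
\end{equation}
Integrating against a slowly varying weight $w$, we get
\begin{equation}\label{wt}
\int w|U|\le C\int we^{\frac12},\qquad \int w|U|^3\le C\int we^{\frac12}(e+d).
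\end{equation}

For $R\geq1$ fix smooth cut-off functions $\psi,\chi,\eta$ with values in $[0,1]$ and with $j$-th derivatives of size $O(R^{-j})$. They equal $1$ on $B_R$, $B_{3R}$, $B_{5R}$ and are supported in $B_{2R}$, $B_{4R}$, $B_{6R}$, respectively. Put $\zeta=\psi^2$ and $U=\eta u$, define $e$ and $d$ as above, and set
\begin{equation}\label{Lam}
\Lambda[a]=\int|u|^2\big(\Delta(\eta^2a)+2|\nabla\eta|^2a\big)+(|u|^2+2P)\,u\cdot\nabla(\eta^2a)+2\eta^2a\,f\cdot u\ dx .
\end{equation}
The first lemma concerns a fixed time. It says that the flux of energy into the set $\{e>\lambda\}$ is linear in the energy and dissipation on that set, however large they are.

\begin{lemma}\label{L1}
Let $u\in H^1(B_{6R})$, $P\in L^{3/2}(B_{6R})$ and $f\in L^2(B_{6R})$, with $\dv u=0$ and $-\Delta P=\partial_i\partial_j(u_iu_j)$. For $0<\lambda\le1$ let $H=\one_{\{e>\lambda\}}$ and $a=\phi*(\zeta H)$. Then
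\begin{equation}\label{flux}
\Lambda[a]\le C_1\int\zeta He+C_1\lambda^{\frac12}\int\zeta Hd+C_1\mathcal E,
\end{equation}
where $C_1$ is absolute and
\[
\mathcal E=\frac GR+\int_{B_{6R}}\Big(\frac{|u|^2}{R^2}+|f|^2\Big)+\lambda^{\frac32}R^2,\qquad G=\int_{B_{6R}}\big(|u|^3+|P|^{\frac32}\big).
\]
\end{lemma}

\begin{proof}
If $U=0$ then $a=0$, so we may assume that $e>0$ everywhere. Put $J=\int\zeta H(e+d)$. By the symmetry of $\phi$ and \eqref{ker},
\begin{equation}\label{aJ}
\int a|U|^2=\int\zeta He,\qquad \lambda\int a\le\int\zeta He,\qquad \int a(e+d)\le CJ .
\end{equation}

\emph{Step 1: the gradient of $a$.} Let $b=\phi*(\zeta(1-H))$, so that $a+b=\phi*\zeta$. Then $0\le a,b\le1$, and
\begin{equation}\label{ab}
|\nabla a|+|\nabla^2a|\le Ca,\qquad |\nabla b|\le Cb,\qquad |a+b-\zeta|+|\nabla(a+b)|\le C/R .
\end{equation}
Also $a\le CR^{-5}$ outside $B_{3R}$. Since $\zeta(y)\le2\zeta(x)+C\min\{1,|x-y|^2/R^2\}$, we have
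\[
k*\zeta\le C(\zeta+1/R)\le C(a+b+1/R).
\]
If $H(y)=0$, then $e(x)\le C\langle x-y\rangle^8\lambda$ for every $x$, by \eqref{ker}. Inserting this in the integral that defines $b$ gives
\begin{equation}\label{key}
be^{\frac12}\le C\lambda^{\frac12}\,k*\zeta\le C_2\lambda^{\frac12}(a+b+1/R).
\end{equation}
Let $\mathcal D=\{e>4C_2^2\lambda\}$. On $\mathcal D$, \eqref{key} gives $b\le\frac12(a+b+1/R)$. Therefore
\begin{equation}\label{onD}
b\le a+1/R\quad\text{and}\quad k*\zeta\le C(a+1/R)\qquad\text{on }\mathcal D .
\end{equation}
Consider the slowly varying weight $w=\lambda^{1/2}ae^{-1/2}$. On $\mathcal D$ we have $b\le C(w+1/R)$, by \eqref{key} and \eqref{onD}. Outside $\mathcal D$ we have $a\le Cw$. By \eqref{ab}, $|\nabla a|\le C\min\{a,b+1/R\}$. Together with \eqref{wt} and \eqref{aJ}, this proves
\begin{equation}\label{grad}
|\nabla a|\le C(w+1/R),\qquad \int w|U|^3\le C\lambda^{\frac12}\int a(e+d)\le C\lambda^{\frac12}J .
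\end{equation}

\emph{Step 2: the terms without pressure.} Where $\eta\ne1$, the function $a$ and its derivatives up to order two are $O(R^{-5})$. So the quadratic terms and the force term in \eqref{Lam} are bounded by $C\int a|U|^2+C\mathcal E$. The cubic term is bounded by $C\int w|U|^3+CG/R$. By \eqref{aJ} and \eqref{grad}, both bounds have the form required in \eqref{flux}.

\emph{Step 3: the pressure.} Let $P_1=\cR(U\otimes U)$ and $P_2=P-P_1$. Then $\|P_1\|_{L^{3/2}}\le CG^{2/3}$. The function $P_2$ is harmonic in $B_{5R}$, so $\|\nabla P_2\|_{L^{3/2}(B_{4R})}\le CG^{2/3}/R$. The fields $\nabla(\eta^2a)$, $\nabla(\chi a)$ and $\eta\nabla a$ differ by $O(R^{-5})$, and
\[
\int P_2\,u\cdot\nabla(\chi a)=-\int\chi a\,u\cdot\nabla P_2 .
\]
Hence
\[
\int P\,u\cdot\nabla(\eta^2a)=\int P_1\,U\cdot\nabla a+O(G/R).
\]
Let $\varrho$ be a radial mollifier supported in $B_1$. Write $\cR=\mathcal S+\mathcal L$, where $\mathcal LT=\varrho*\cR T$. Both operators are bounded on $L^{3/2}$. Since $\varrho*N=N$ outside $B_1$, the kernel of $\mathcal S$ is supported in $\overline{B_1}$, and $|\nabla\mathcal LT|\le Ck*|T|$. In particular
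\[
\int_{B_1(y)}|\mathcal S(U\otimes U)|^{\frac32}\le C\int_{B_2(y)}|U|^3 .
\]
We integrate this against $w$ and use \eqref{grad} and H\"older's inequality. This gives
\[
\Big|\int\mathcal S(U\otimes U)\,U\cdot\nabla a\Big|\le C\int w|U|^3+CG/R\le C\lambda^{\frac12}J+CG/R .
\]

Now write $\mathcal L(U\otimes U)=p_1+p_2$, where $p_2=\mathcal L(\one_{\mathcal D}U\otimes U)$. Because $\dv U=u\cdot\nabla\eta$ and $|\nabla(a+b)|\le C/R$, the function $U\cdot\nabla a$ differs from each of $\dv(aU)$ and $-\dv(bU)$ by at most $C|u|\one_{B_{6R}}/R$. We use the first form for $p_1$ and the second for $p_2$:
\[
\Big|\int(p_1+p_2)\,U\cdot\nabla a\Big|\le\int a|U||\nabla p_1|+\int b|U||\nabla p_2|+CG/R .
\]
On a unit ball that is not contained in $\mathcal D$, the integral of $|U|^2$ is at most $C\lambda$. Hence $|\nabla p_1|\le Ck*(\one_{\mathcal D^c}|U|^2)\le C\lambda$, and
\[
\int a|U||\nabla p_1|\le C\lambda^{\frac12}\int a(|U|^2+\lambda)\le C\lambda^{\frac12}J .
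\]
By \eqref{wt}, \eqref{key} and \eqref{ker}, $k*(b|U|)\le Ck*(be^{1/2})\le C\lambda^{1/2}k*\zeta$. So \eqref{onD} gives
\[
\int b|U||\nabla p_2|\le C\int_{\mathcal D}|U|^2\,k*(b|U|)\le C\lambda^{\frac12}\int\Big(a+\frac1R\Big)|U|^2\le C\lambda^{\frac12}J+C\mathcal E .
\]
In the last step we used $\lambda^{1/2}|u|^2\le|u|^3+\lambda^{3/2}$. Adding the estimates proves \eqref{flux}.
\end{proof}

For a solution on $B_\rho\times(0,1)$ and $S\le\rho$, let
\[
Y(S)=\frac1{S^3}\int_0^1\!\!\int_{B_S}\big(|u|^3+|P-P(t)_{0,S}|^{\frac32}\big)dx\,dt .
\]

\begin{lemma}\label{L2}
There is an absolute $\eps_0\in(0,1)$ such that the following holds for $0<\eps\le\eps_0$. Let $(u,P)$ be a solution on $B_\rho\times(0,1)$ with $\|f\|_{L^2}^2\le\eps$. Assume that $0$ is a good time and that \eqref{H2} holds with $x_0=0$ and $t_0=\tau=1$. Then for $1\le R\le\rho/6$ and $Y=Y(6R)$,
\begin{equation}\label{cubic}
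\frac1{R^3}\int_0^1\!\!\int_{B_R}|u|^3\le C\big(\eps^{\frac32}+\eps^{\frac12}Y^{\frac23}+Y^{\frac32}+R^{-\frac32}Y\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $P(t)_{0,6R}=0$. We shall use repeatedly that $|B_1(x)\cap B_S|\geq c$ when $x\in B_S$ and $S\geq1$. With $E=E_1[u(0)]$, this fact and \eqref{H2} give
\begin{equation}\label{init}
e(\cdot,0)\le C_0\,\phi*(\one_{B_{6R}}E),\qquad \int_{B_{6R}}|u(0)|^2\le C\int_{B_{6R}}E\le C\eps R^3 .
\end{equation}
Define a moving threshold and the excess over it by
\[
\lambda(t)=C_0\,\eps\exp((C_1+1)t),\qquad X(t)=\int\zeta(y)\big(e(y,t)-\lambda(t)\big)_+dy .
\]
Choose $\eps_0$ so that $\lambda\le1$ and $C_1\lambda^{1/2}\le\frac12$ on $[0,1]$. By \eqref{init} and \eqref{H2},
\[
X(0)\le C_0\int_{B_{6R}}(E-\eps)_+\le C\eps R^2 .
\]

Test \eqref{LEI} with $\eta^2\phi(\cdot-y)$ and use $|\nabla U|^2\le2\eta^2|\nabla u|^2+2|\nabla\eta|^2|u|^2$. For each $y$ we get
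\[
\partial_te(y,\cdot)+d(y,\cdot)\le\Lambda[\phi(\cdot-y)]
\]
in the sense of distributions on $(0,1)$. If $g$ is bounded and $g'\le g_1\in L^1$, then $(g_+)'\le g_1\one_{\{g>0\}}$. Indeed, mollification gives $\Theta(g)'\le\Theta'(g)g_1$ for smooth nondecreasing $\Theta$, and we let $\Theta'$ increase to $\one_{(0,\infty)}$. Apply this to $g=e(y,\cdot)-\lambda$, multiply by $\zeta(y)$ and integrate in $y$. Since $\Lambda$ is linear,
\[
X'+\int\zeta Hd+\lambda'\int\zeta H\le\Lambda[a],
\]
where $H$ and $a$ are those of Lemma \ref{L1} with $\lambda=\lambda(t)$. Note that $\int\zeta He=X+\lambda\int\zeta H$ and $\lambda'=(C_1+1)\lambda$. Therefore \eqref{flux} yields
\[
X'+\tfrac12J\le(C_1+1)X+C_1\mathcal E,\qquad J=\int\zeta H(e+d).
\]
By H\"older's inequality, $\int_0^1\int_{B_{6R}}|u|^2\le CR^3Y^{2/3}$. As $0$ is a good time, Gr\"onwall's inequality gives
\begin{equation}\label{exc}
\operatorname*{ess\,sup}_{0<t<1}X+\int_0^1J\,dt\le C\mathcal B,\qquad \mathcal B=R^2\big(\eps+Y+R^{-1}Y^{\frac23}\big).
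\end{equation}
For $y\in B_R$ it follows that $e(y,t)\le C\int_{B_1(y)\cap B_R}e\le C(X+\lambda)\le C\mathcal B$ for almost every $t$.

Testing \eqref{LEI} with $\eta^2$ and using \eqref{init}, we also have
\begin{equation}\label{tot}
\int_0^1\!\!\int(e+d)=\int_0^1\|U\|_{H^1}^2dt\le CR^3\big(\eps+Y^{\frac23}+Y\big).
\end{equation}
By \eqref{ball}, $\int_{B_R}|u|^3\le C\int_{B_R}e^{1/2}(e+d)$. We split $B_R$ into the set $\{H=0\}$, where $e\le C\eps$, and the set $\{H=1\}$, where $e\le C\mathcal B$. Then \eqref{tot} and \eqref{exc} give
\[
\int_0^1\!\!\int_{B_R}|u|^3\le C\eps^{\frac12}R^3\big(\eps+Y^{\frac23}+Y\big)+C\mathcal B^{\frac32}.
\]
Since $\eps^{1/2}Y\le\eps^{3/2}+Y^{3/2}$, this proves \eqref{cubic}.
\end{proof}

The next two lemmas are needed only for Theorem \ref{T3}. We use cylindrical coordinates $(r,\theta,x_3)$ with the frame $e_r,e_\theta,e_3$, so that $\nabla\theta=e_\theta/r$. A vector is \emph{meridional} if it is orthogonal to $e_\theta$. Let
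\[
\beta=1-(r-2)^2-x_3^2,\qquad \Omega=\{\beta>0\},\qquad F=\one_\Omega\exp(-1/\beta).
\]
Thus $\Omega\subset B_3$ is a solid torus. As $|\nabla\beta|^2=4(1-\beta)$, differentiation gives
\begin{equation}\label{F}
|\nabla^jF|\le C\beta^{-2j}F\quad(j=1,2),\qquad \Delta F\geq(\beta^{-4}-C)F\qquad\text{in }\Omega .
\end{equation}
Let $\mathcal V$ be the space of axisymmetric, meridional, divergence free fields in $C_c^\infty(\Omega)$. It contains $\nabla\varphi\times\nabla\theta$ for every axisymmetric $\varphi\in C_c^\infty(\Omega)$. For an axisymmetric meridional field $v$, define the axisymmetric function
\[
\pi[v]=\cR\big(v\otimes v-|v|^2e_\theta\otimes e_\theta\big).
\]

\begin{lemma}\label{L3}
There are $w_1,\dots,w_n\in\mathcal V$ with $\sum_j|w_j|\le F/4$, and smooth axisymmetric fields $Z_1,\dots,Z_n$ on $\R^3$ with $\supp Z_j\cap\supp w_j=\emptyset$, such that the following holds. For every axisymmetric meridional field $W\in C_c^\infty(\Omega)$, the fields $v_j=\nabla(W\cdot Z_j)\times\nabla\theta\in\mathcal V$ satisfy
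\begin{equation}\label{control}
\sum_{j=1}^nv_j\cdot\nabla\pi[w_j]=\dv W .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_*\in\overline\Omega$ and let $\mathcal C$ be the circle obtained by rotating $x_*$ about the axis. We claim that the vectors $\nabla\pi[w](x_*)$, for $w\in\mathcal V$ vanishing near $\mathcal C$, span the meridional plane at $x_*$.

Suppose that a meridional unit vector $\nu$ is orthogonal to all of them. Let $\Phi$ be the average of the function $\nu\cdot(\nabla N)(x_*-\cdot)$ over rotations about the axis. It is locally integrable, harmonic outside $\mathcal C$, and tends to zero at infinity. It is not the zero function, because $-\int\Phi\Delta\varphi=\nu\cdot\nabla\varphi(x_*)$ for axisymmetric test functions $\varphi$. Our assumption says that
\[
\int\big(w\otimes w-|w|^2e_\theta\otimes e_\theta\big):\nabla^2\Phi=0
\]
for all $w$ as above. Let $\varphi\in C_c^\infty(\Omega\setminus\mathcal C)$ be axisymmetric. Take
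\[
w=l^{-1}\nabla(\varphi\sin lr)\times\nabla\theta\qquad\text{and}\qquad w=l^{-1}\nabla(\varphi\sin lx_3)\times\nabla\theta,
\]
and let $l\to\infty$. The tensors $w\otimes w$ converge weakly to $\frac{\varphi^2}{2r^2}e_3\otimes e_3$ and $\frac{\varphi^2}{2r^2}e_r\otimes e_r$, respectively. Hence in $\Omega\setminus\mathcal C$ the three diagonal entries of $\nabla^2\Phi$ in the frame $e_r,e_\theta,e_3$ are equal. Their sum is zero, so $\partial_3^2\Phi=0$ there. By analyticity this holds on the connected set $\R^3\setminus\mathcal C$. Since $\Phi$ decays, it vanishes on every vertical line that misses $\mathcal C$. This contradiction proves the claim.

So each point of $\overline\Omega$ has a rotation invariant neighborhood, and two fields $w,w'\in\mathcal V$ vanishing on it, such that $\nabla\theta\times\nabla\pi[w]$ and $\nabla\theta\times\nabla\pi[w']$ form a basis of the meridional plane throughout the neighborhood. Take a finite cover and multiply the dual bases by an axisymmetric partition of unity. We obtain $w_j$ and $Z_j$ with disjoint supports such that
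\[
W=\sum_j(W\cdot Z_j)\,\nabla\theta\times\nabla\pi[w_j]
\]
for every meridional $W$ on $\overline\Omega$. The fields $\nabla\theta\times\nabla\pi[w_j]$ are divergence free, so taking the divergence gives \eqref{control}. Finally, replacing $(w_j,Z_j)$ by $(sw_j,s^{-2}Z_j)$ with small $s>0$ gives $\sum_j|w_j|\le F/4$.
\end{proof}

\begin{lemma}\label{L4}
There is an absolute constant $K\geq1$ with the following property. Let $\alpha>0$, $\ell>0$ and $\xi$ be smooth functions on $[0,1)$ such that
\begin{equation}\label{speed}
|\xi'|+|\ell'|\le K^{-1}\alpha\ell^{-\frac32},\qquad \alpha'\le-K\alpha\ell^{-2}.
\end{equation}
Put $y=(x-\xi e_3)/\ell$ and $\bar q(x,t)=\alpha^2\ell^{-3}F(y)^2$. Then there is a weak solution of the Navier--Stokes inequality on $\R^3\times(0,1)$, smooth for $0\le t<1$, with $\frac12\bar q\le|u|^2\le\frac32\bar q$.
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $K$. Put $A=\alpha\ell^{-3/2}$ and $V=\xi'e_3+\ell'y$. Then
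\begin{equation}\label{transp}
\partial_t\bar q+\dv(\bar qV)=2(\alpha'/\alpha)\bar q\le-2K\ell^{-2}\bar q .
\end{equation}
Let $\chi_0$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In this proof $\chi=\chi_0(\beta(y)/\epsilon(t))$, where the smooth function $\epsilon>0$ is chosen below. Whatever the choice, $|\nabla_y^j\chi|\le C\beta^{-j}$ for $j=1,2$.

\emph{Step 1: the mean flux.} Apply Lemma \ref{L3} in the variable $y$ to $W=2\chi F^2V/A$, and define
\[
\tilde v(y,t,\sigma)=\sum_{j=1}^n\big(w_j\cos(5^j\sigma)+v_j\cos(2\cdot5^j\sigma)\big),\qquad v(x,t,\sigma)=A\,\tilde v(y,t,\sigma).
\]
Let
\[
\Pi=v\cdot\nabla\big(\bar q+2\cR(\bar q\,e_\theta\otimes e_\theta)+2\pi[v]\big),
\]
and let $\overline\Pi$ be its mean over a period in $\sigma$. The terms linear in $v$ have mean zero. A product of three cosines has nonzero mean only if one frequency is the sum of the other two. Expansion in base $5$ shows that here this happens only for the triples $5^j,5^j,2\cdot5^j$, and then the mean is $\frac14$. Since $v_j$ and $w_j$ have disjoint supports, $\pi[\tilde v]$ contains no cross term between them. So the mean of $\tilde v\cdot\nabla\pi[\tilde v]$ is $\frac14\sum_jv_j\cdot\nabla\pi[w_j]$, and \eqref{control} gives
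\begin{equation}\label{mean}
\overline\Pi=\frac{A^3}{2\ell}\dv_yW=\dv(\chi\bar qV).
\end{equation}

\emph{Step 2: the averaged inequality.} By \eqref{speed} and \eqref{F}, $|\nabla_y^iW|\le CK^{-1}\beta^{-2i}F^2$ for $i\le2$. Since $\beta^{-4}F$ is bounded, $|v_j/F|+|\nabla_y(v_j/F)|\le C/K$. For large $K$ it follows that
\[
|\tilde v|\le F/2,\qquad |\nabla_y(\tilde v/F)|\le C\qquad\text{in }\Omega .
\]
Thus $u^0=v+(\bar q-|v|^2)^{1/2}e_\theta$ has the form $AF(y)\,\mathbf n$ in $\{y\in\Omega\}$, where $|\mathbf n|=1$ and $|\nabla_y\mathbf n|\le C$. By \eqref{F}, for every $\sigma$,
\[
u^0\cdot\Delta u^0=A^2\ell^{-2}\big(F\Delta F-F^2|\nabla_y\mathbf n|^2\big)\geq\ell^{-2}(\beta^{-4}-C)\,\bar q .
\]
Moreover, by \eqref{speed} and \eqref{F},
\[
|\dv((1-\chi)\bar qV)|\le C_3A\ell^{-1}\beta^{-2}\one_{\{\beta\le2\epsilon\}}\,\bar q\le4C_3A\ell^{-1}\epsilon^2\beta^{-4}\,\bar q .
\]
Choose $\epsilon=(4C_3A\ell)^{-1/2}$, so that the right side is $\ell^{-2}\beta^{-4}\bar q$. Combining these bounds with \eqref{transp} and \eqref{mean}, and fixing $K$ large, we obtain
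\begin{equation}\label{avg}
\partial_t\bar q+\overline\Pi\le2u^0\cdot\Delta u^0-\ell^{-2}\bar q\qquad\text{for all }x,t,\sigma .
\end{equation}
(For $y\notin\Omega$ every term is zero.)

\emph{Step 3: fast oscillation.} The function $g(x,t,\sigma)=\int_0^\sigma(\overline\Pi-\Pi)\,d\sigma'$ is smooth, and periodic in $\sigma$. Both $v$ and $g$ vanish outside the closed set
\[
\Sigma=\big\{(x,t):\beta(y)\geq\min\{\epsilon(t),c_1\}\big\},
\]
where $c_1>0$ is the minimum of $\beta$ on the supports of the $w_j$. For each $T<1$, the set $\Sigma\cap\{t\le T\}$ is compact, and $\bar q$ has a positive lower bound on it.

Let $h(t)>0$ be smooth and small. Substitute $\sigma=\int_0^tds/h(s)$ and set
\[
q=\bar q+hg,\qquad u=v+(q-|v|^2)^{\frac12}e_\theta,\qquad P=\cR(u\otimes u).
\]
If $|hg|\le\bar q/2$, then $u$ is smooth and divergence free, and $|u|^2=q$ lies between $\bar q/2$ and $3\bar q/2$. Let $u^s$ be the swirl part of $u$. Then $\partial_i\partial_j(v_iu^s_j)=\dv(u^s\cdot\nabla v)=0$, because $u^s\cdot\nabla v$ is axisymmetric and parallel to $e_\theta$. Hence $P=\cR(q\,e_\theta\otimes e_\theta)+\pi[v]$. On axisymmetric functions $u\cdot\nabla=v\cdot\nabla$. Therefore
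\begin{align*}
\partial_t|u|^2+u\cdot\nabla(|u|^2+2P)={}&\partial_t\bar q+\overline\Pi\\
&+h'g+h\,\partial_tg+h\,v\cdot\nabla\big(g+2\cR(g\,e_\theta\otimes e_\theta)\big),
\end{align*}
where $\partial_tg$ is taken at fixed $\sigma$. The second line and the difference $2u\cdot\Delta u-2u^0\cdot\Delta u^0$ vanish outside $\Sigma$. For $t\le T<1$ and $h(t)\le c_T$, both are bounded by $C_T(h+|h'|)$, with $c_T,C_T>0$ independent of the function $h$.

Consequently there is a positive nonincreasing function $h_0$ on $[0,1)$ such that, if $h+|h'|\le h_0$, then $|hg|\le\bar q/2$ and the absolute values of these two errors add up to at most $\ell^{-2}\bar q$. We take $h(t)=\int_t^1h_1$, where $h_1$ is smooth, positive, nonincreasing and at most $h_0/2$. Then \eqref{avg} gives
\[
\partial_t|u|^2+u\cdot\nabla(|u|^2+2P)\le2u\cdot\Delta u=\Delta|u|^2-2|\nabla u|^2,
\]
which is \eqref{LEI} with $f=0$. Integrating over $\R^3$, we find that $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $\R^3\times(0,1)$. Hence $u\in L^3$ and $P\in L^{3/2}$ there.
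\end{proof}

The last lemma is \cite[Proposition 1]{CKN}. Its proof uses only the local energy inequality, the divergence condition and the pressure equation, so it also holds for the Navier--Stokes inequality; see \cite{Oz}.

\begin{lemma}[\cite{CKN,Oz}]\label{L5}
There are absolute constants $\eps_1,C>0$ and a constant $\kappa_1(m)>0$ such that, if a solution on $Q_1(z_0)$ satisfies
\[
\iint_{Q_1(z_0)}\big(|u|^3+|P|^{\frac32}\big)\le\eps_1,\qquad \|f\|_{L^m(Q_1(z_0))}\le\kappa_1(m),
\]
then $|u|\le C$ almost everywhere in $Q_{1/2}(z_0)$.
\end{lemma}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By translation and scaling, assume that $x_0=0$ and $t_0=\tau=1$. We shall take $\eps\le\eps_0$ and $\kappa=\min\{\kappa_1,\eps^{1/2}\}$. By \eqref{H1}, $Y(\rho)\le3\eps$.

Let $6\le S\le\rho$, $R=S/6$ and $0<\vartheta\le\frac1{12}$. In $B_R$ the pressure is the sum of $\cR(\one_{B_R}u\otimes u)$ and a harmonic function. The Calder\'on--Zygmund inequality and the interior gradient estimate for harmonic functions give
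\[
Y(\vartheta S)\le C\vartheta^{\frac32}Y(S)+\frac{C}{\vartheta^3R^3}\int_0^1\!\!\int_{B_R}|u|^3 .
\]
If $Y(S)\le3\eps$, Lemma \ref{L2} then yields
\[
Y(\vartheta S)\le C_4\big(\vartheta^{\frac32}+\vartheta^{-3}S^{-\frac32}+\vartheta^{-3}\eps^{\frac16}\big)\eps .
\]
First choose $\vartheta$ with $C_4\vartheta^{3/2}\le1$. Next choose $S_0\geq1/\vartheta$ with $C_4\vartheta^{-3}S_0^{-3/2}\le1$. Finally choose $\eps$ with $C_4\vartheta^{-3}\eps^{1/6}\le1$ and $3S_0^3\eps\le\eps_1$. For $S_0\le S\le\rho$, the bound $Y(S)\le3\eps$ now implies $Y(\vartheta S)\le3\eps$.

Starting from $S=\rho$, after finitely many steps (possibly none) we reach a radius $S\in[1,S_0)$ with $Y(S)\le3\eps$. Then
\[
\int_0^1\!\!\int_{B_1}\big(|u|^3+|P-P(t)_{0,S}|^{\frac32}\big)\le3S_0^3\eps\le\eps_1,
\]
and Lemma \ref{L5} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Assume that $x_0=0$. By interpolation and H\"older's inequality,
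\[
I(\tau):=\int_{t_0-\tau}^{t_0}\!\int_{B_1}|u|^3\le C\tau^{\frac14}\|u\|_{L^\infty_tL^2_x}^{\frac32}\Big(\int_{t_0-\tau}^{t_0}\|u\|_{H^1(B_1)}^2dt\Big)^{\frac34}=o(\tau^{\frac14}).
\]
Put
\[
s(\tau)=\big(\tau^{-\frac14}I(\tau)\big)^{\frac14}+\tau^{\frac1{20}},\qquad \rho_0=s(\tau)\,\tau^{\frac14},\qquad \rho(t)=2\rho_0 .
\]
Then $\tau^{3/10}\le\rho_0=o(\tau^{1/4})$, and $\sqrt\tau\rho_0^{-3}I(\tau)\le s(\tau)\to0$. Write $P=\cR(\one_{B_1}u\otimes u)+P_2$. The function $P_2$ is harmonic in $B_1$, so it belongs to $L^{3/2}_tL^\infty_x(B_{1/2})$. Therefore, as $\tau\to0$,
\[
\frac{\sqrt\tau}{\rho_0^3}\int_{t_0-\tau}^{t_0}\!\int_{B_{\rho_0}}\big(|u|^3+|P|^{\frac32}\big)\le Cs(\tau)+C\sqrt\tau\int_{t_0-\tau}^{t_0}\|P_2\|^{\frac32}_{L^\infty(B_{1/2})}dt\to0 .
\]
The force terms in \eqref{H1} also tend to zero. So \eqref{H1} holds with radius $\rho_0$ for all small $\tau$.

Let $t=t_0-\tau$ be a good time. Since $z_0$ is singular, \eqref{H2} must fail. Thus there is $r\in[\sqrt\tau,\rho_0]$ with
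\begin{equation}\label{fail}
\int_{B_r}\big(E_\tau[u(t)]-\eps\big)_+dy>\eps\sqrt\tau\,r^2 .
\end{equation}
Set $r(t)=2r$ and $\delta=\eps/20$. By \eqref{fail} there is $x(t)\in B_r$ with $E_\tau[u(t)](x(t))>\eps$. This gives \eqref{C1}, and $B_{\sqrt\tau}(x(t))\subset B_{r(t)}$.

Let $g=u(t)\one_{\{|u(t)|>\delta/\sqrt\tau\}}$. Then $E_\tau[u(t)]\le\frac{4\pi}3\delta^2+E_\tau[g]\le\eps+E_\tau[g]$. By Fubini's theorem, the left side of \eqref{fail} is at most $\frac{4\pi}3\tau\int_{B_{2r}}|g|^2$. This proves \eqref{C2}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
We keep $x_0=0$ and the function $\rho(t)\geq\tau^{3/10}$ constructed above.

(a) For $\rho(t)\le r\le1$ we have $|u(t)_{0,r}|\le C\tau^{-9/20}\|u\|_{L^\infty_tL^2_x}=o(\tau^{-1/2})$. So for small $\tau$, \eqref{C1} holds for $u(t)-c$ with $\delta/4$ in place of $\delta$. It remains to apply, on $B=B_{\sqrt\tau}(x(t))$, the inequality
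\[
\int_B|g|^2\le3|B|^{1-\frac2p}\|g\|^2_{L^{p,\infty}(B)},\qquad 3\le p\le\infty .
\]

(b) The second bound follows on dividing \eqref{C2} by $r(t)$. The first follows from \eqref{C2} and the inequality $\int_{\{|g|>s\}}|g|^2\le3s^{-1}\|g\|^3_{L^{3,\infty}}$.

(c) Write $r=r(t)$. By \eqref{C2} and $r\geq\sqrt\tau$,
\begin{equation}\label{mor}
\Big(\frac1r\int_{B_r}|u(t)|^p\Big)^{\frac1p}\geq\delta\,\tau^{\frac1p-\frac12}.
\end{equation}
This settles the case $c_r=0$. In the other case, let $M$ be the supremum in (c). For $p=\infty$ we have $|u(t)|\le M+|c_1|$ in $B_1$. For $p<\infty$ and $s\le s'\le\min\{2^ps,1\}$, Jensen's inequality gives $|c_s-c_{s'}|\le2s^{-2/p}M$. Summing over $s=2^{pj}r$, $j\geq0$, gives $|c_r-c_1|\le3r^{-2/p}M$. So for every $p$, the left side of \eqref{mor} is at most $CM+Cr^{2/p}|c_1|$. Now $c_1$ is bounded in time, and $r^{2/p}\tau^{1/2-1/p}\le\tau^{1/4}$ for small $\tau$. Hence the last term can be absorbed in the right side of \eqref{mor}.
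\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Choose $\tau_j\downarrow0$ with $\varpi(\tau_j)\le4^{-j}$. For $0<\tau\le1$ put
\[
\gamma(\tau)=\frac1{1-\log\tau}+\sum_{j\geq1}2^{-j}\frac{\tau\tau_j}{\tau^2+\tau_j^2}.
\]
This function is smooth and bounded, and $|\tau\gamma'|\le\gamma$. By Minkowski's inequality, $\int_0^1\gamma^2\,d\tau/\tau<\infty$. With $\tau=1-t$, define
\[
\ell(t)=\frac{\sqrt\tau}{\gamma(\tau)},\qquad \xi(t)=\int_t^1\ell^{-\frac32}ds,\qquad \alpha(t)=\alpha_0\exp\Big(K\int_t^1\ell^{-2}ds\Big).
\]
Both integrals are finite. Since $\gamma\geq(1-\log\tau)^{-1}$, the quantity $\tau^{1/4}\gamma^{-5/2}$ is bounded and tends to zero with $\tau$. Hence
\[
|\ell'|\le\tfrac32\,\tau^{-\frac12}\gamma^{-1}=\tfrac32\,\tau^{\frac14}\gamma^{-\frac52}\,\ell^{-\frac32}\le C\ell^{-\frac32},
\]
and \eqref{speed} holds if the constant $\alpha_0$ is large. Let $u$ be the solution given by Lemma \ref{L4}.

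The support of $u(t)$ lies within distance $3\ell$ of $\xi e_3$, and $\sup|u(t)|\geq c\,\alpha_0\ell^{-3/2}$. As $\ell$ and $\xi$ tend to zero, the point $(0,1)$ is singular. Since $\gamma\geq\gamma(\tau)/2$ on $[\tau/2,\tau]$, we have $\xi\geq c\gamma(\tau)^{3/2}\tau^{1/4}$. So $\ell/\xi\le C\tau^{1/4}\gamma^{-5/2}\to0$, and
\[
D(\tau)\geq\xi-3\ell\geq c\,\gamma(\tau)^{\frac32}\tau^{\frac14}\qquad\text{for small }\tau .
\]
The two conclusions follow from $\gamma(\tau)\geq(1-\log\tau)^{-1}$ and $\gamma(\tau_j)\geq2^{-j-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Fix a nonzero axisymmetric function $\Gamma_0\geq0$ in $C_c^\infty(B_1)$ that vanishes near the axis. Let $u(0)$ be the velocity with vorticity $Ar\Gamma_0e_\theta$. Then $|u(x,0)|\le CA\langle x\rangle^{-2}$, and $\|u(0)\|_{L^2}$ is a fixed positive multiple of $A$.

We use the classical theory of axisymmetric flows without swirl; see \cite{UY,GS}. The solution is global and smooth. Its vorticity $\omega=r\Gamma e_\theta$ decays rapidly in space, and
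\begin{equation}\label{Gam}
\partial_t\Gamma+u\cdot\nabla\Gamma=\Delta\Gamma+\frac2r\partial_r\Gamma .
\end{equation}
The maximum principle gives $0\le\Gamma\le CA$. The impulse $\int r^2\Gamma$ is conserved, and
\begin{equation}\label{mass}
\frac d{dt}\int\Gamma=-4\pi\int_\R\Gamma|_{r=0}\,dx_3\le0 .
\end{equation}
Thus $\int(1+r^2)\Gamma\le CA$, and so $\|\omega\|_{L^1}+\|\omega\|_{L^2}\le CA$. By the energy identity there is $t_*\in(0,1]$, independent of $A$, such that for $t\le t_*$
\[
cA^2\le\|u(t)\|_{L^2}^2\le\iint N(x-x')|\omega(x)||\omega(x')|\,dx\,dx' .
\]

For $0<s<1$, the regions $|x-x'|<s$ and $|x-x'|>1/s$ contribute at most $CsA^2$ to the last integral. Fixing $s$ small, we find at each time $t\le t_*$ a unit ball $B$ with $\int_Br\Gamma\geq cA$. As $\int r^2\Gamma\le CA$, this ball lies within distance $C$ of the axis. By the Cauchy--Schwarz inequality, $\int_Br^2\Gamma\geq cA$. On the axis the Biot--Savart law reads
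\[
u_3(ze_3)=\frac1{4\pi}\int\frac{r^2\,\Gamma(x)}{|x-ze_3|^3}\,dx .
\]
So $u_3\geq cA$ on a segment of the axis of unit length. Now use $r\Gamma=\partial_3u_r-\partial_ru_3$ and $\dv u=0$, and integrate by parts in $(r,x_3)$. This gives
\begin{equation}\label{drift}
\int u_3\Gamma=\int\frac{u_r^2}{r^2}+\pi\int_\R u_3^2|_{r=0}\,dx_3\geq cA^2\qquad\text{for }t\le t_* .
\end{equation}
Sign identities of this kind have been used for the Euler equations, for instance in \cite{CJ}.

Let $L\geq1$. Take a smooth function $\varphi(x_3)$ with $\varphi=x_3$ for $|x_3|\le L$, and with $|\varphi|\le2L$, $0\le\varphi'\le1$ and $|\varphi''|\le C$. By \eqref{Gam},
\[
\frac d{dt}\int\varphi\Gamma=\int u_3\Gamma-\int(1-\varphi')u_3\Gamma+\int\varphi''\Gamma-4\pi\int_\R\varphi\,\Gamma|_{r=0}\,dx_3 .
\]
Let $M$ be the supremum of $|u|$ over $|x_3|\geq L$ and $t_*/2\le t\le t_*$. Integrate the last identity over this time interval. By \eqref{mass}, the integral on the axis contributes at most $CLA$. So \eqref{drift} yields
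\[
cA^2\le CMA+CLA .
\]
Take $L=c'A$ with a small constant $c'>0$. Then $M\geq cA$ for large $A$. Hence there are $\tau\in[t_*/2,t_*]$ and $x_0$ with $|x_0|\geq c'A$ such that $|u(x_0,\tau)|\geq cA$. On $B_{c'A/2}(x_0)$ we have $|u(x,0)|\le CA\langle x\rangle^{-2}\le C/A$. This completes the proof.
\end{proof}

\end{document}
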